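\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\id}{\mathrm{id}}
\newtheorem*{definition}{Definition}
\newtheorem*{SpecAss}{Special Assumptions}
\newtheorem*{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}
\title[Large discrete sets]{A short construction of large discrete
sets in weakly Stein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Winkelmann's theorem on rigid, inequivalent
and unavoidable discrete sets and on discrete sets with measure
hyperbolic complement. All four assertions are deduced from one
proposition on local inverses of holomorphic maps.
\end{abstract}
\maketitle

\section{Introduction}
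Rosay and Rudin \cite{RR} discovered that $\C^n$ contains
\begin{enumerate}
\item
a discrete set which no non-trivial automorphism preserves,
\item
a discrete set which no non-degenerate holomorphic self-map omits,
\item
uncountably many discrete sets which are pairwise inequivalent, i.e.,
not mapped onto one another by automorphisms.
\end{enumerate}
To this list Kaliman \cite{Ka} added
\begin{enumerate}
\setcounter{enumi}{3}
\item
a discrete set whose complement is measure hyperbolic.
\end{enumerate}
Winkelmann \cite{W} extended these results to the following class,
which contains all Stein manifolds of positive dimension.

\begin{definition}
A \emph{weakly Stein} manifold is a complex manifold $X$ admitting a
plurisubharmonic exhaustion function $\rho:X\to[0,\infty)$ whose
sublevel sets $\{\rho<c\}$ are taut and whose level sets $\{\rho=c\}$
have no interior points.
\end{definition}

Our purpose is to give a simpler proof of his result.

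\begin{theorem}[Winkelmann]\label{th-all}
For a weakly Stein manifold $X$ and an irreducible affine variety $V$,
both of dimension $n>0$, one can find
\begin{enumerate}
\item
a discrete set $D\subset X$ such that $\id_X$ is the only automorphism
$\phi$ of $X$ with $\phi(D)=D$,
\item
a discrete set $D\subset X$ which meets the image of every
non-degenerate holomorphic map $V\to X$,
\item
uncountably many pairwise inequivalent infinite discrete sets in $X$,
\item
a discrete set $D\subset X$ with measure hyperbolic complement.
\end{enumerate}
\end{theorem}

Most of the work in \cite{W} concerns (1) and (3). Growth estimates
are derived there by counting points. They show that certain
stabilizers are locally compact, hence Lie groups by the theorem of
Bochner and Montgomery. These groups are then made countable, and
finally trivial, by adding generic points.

We need none of these steps. Instead we place next to every point of a
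suitable discrete set a second point, with distances decreasing so
fast that a local inverse with controlled Lipschitz constants can not
carry one pair to another. The resulting set is rigid even up to
finite modifications, which gives (1) and (3) at once. The proposition
providing these local inverses also yields (2) and (4). For (2) we
only use that bounded plurisubharmonic functions are constant. This
replaces the growth estimates of \cite{W}, and the $L^2$-estimates by
which Andrist and Ugolini \cite{AU} treat smooth $V$ and open subsets
$X$ of Stein manifolds.

Several ideas are taken from earlier work. The normal family argument
of lemma~\ref{le-finite} is modelled on \cite[lemma~4.3]{RR}. Du
\cite[theorem~4.1]{Du} showed, for $\C^n$, that this argument produces
preimages with non-zero Jacobian; we record in addition bounds for the
local inverse. Lemma~\ref{le-borel} is a form of Borel's growth lemma
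\cite{Bo} and plays the role of the descending induction in
\cite[lemma~4.4]{RR}. We follow \cite{W} in using tautness and Noether
normalization, in obtaining (3) by adding a variable point, and in the
deduction of (4). Detecting the size of a derivative by nearby points
is a familiar device (as far as we recall, it occurs in the treatment
of volume preserving maps in \cite{RR}). None of the results just
quoted is assumed below.

Assertions (1), (2), (3) and (4) are contained in
theorems~\ref{th-rigid}, \ref{th-unavoid}, \ref{th-inequiv}
and~\ref{th-mh}, respectively.

\section{Weakly Stein manifolds}
From now on $(X,\rho)$ is weakly Stein of dimension $n>0$. We take $X$
connected; the remark in \S\ref{sect-inequiv} removes this
restriction. A set is \emph{discrete} if its intersection with every
compact set is finite. A holomorphic map to $X$ is
\emph{non-degenerate} if it has rank $n$ at some smooth point. We put
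$\N=\{1,2,\ldots\}$.

Tautness of a manifold $Y$ means that every sequence of holomorphic
maps from a connected complex manifold to $Y$ has a subsequence which
is locally uniformly convergent or compactly divergent \cite{Wu}.
(Requiring this only for maps from the unit disc gives the same notion
\cite{Ba}.)

\begin{lemma}\label{le-montel}
The manifold $X$ is not compact. If $U$ is a connected complex
manifold and $K\subset X$ is compact, then every sequence of
holomorphic maps $U\to X$ with values in $K$ has a locally uniformly
convergent subsequence.
\end{lemma}
\begin{proof}
If $X$ were compact, it would be a level set of $\rho$ by the maximum
principle. For the second statement, note that $K$ lies in one of the
taut sets $\{\rho<c\}$, and that maps with values in $K$ can not
diverge compactly there.
\end{proof}

\section{Preparations}
In this section we work in the following setting.

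\begin{SpecAss}\
\begin{enumerate}
\item
$M$ is a connected complex manifold of dimension $n$.
\item
$M$ and $X$ are equipped with complete hermitian metrics and with base
points. On both, $d$ denotes the distance function and $|\cdot|$ the
distance from the base point.
\item
$w:M\times X\to\R$ is a function of one of two kinds: either
$w\equiv1$, or $M=X$ (with the same metric and base point) and $w=d$.
\end{enumerate}
\end{SpecAss}

Complete hermitian metrics always exist. Their closed balls are
compact and their open balls are connected. For a holomorphic map
$f:M\to X$ let $|Jf|$ be the modulus of the Jacobian determinant in
unitary frames, and put
\[
m_f(r)=\max_{|z|\le r}|f(z)|,\qquad
q_f(r)=\max_{|z|\le r}\,w(z,f(z))\,|Jf(z)|\qquad(r\ge0).
\]
Both functions are non-decreasing. They are continuous, because every
point with $|z|\le r+\epsilon$ is within distance $\epsilon$ of
$\{|z|\le r\}$.

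\begin{definition}
Let $x\in X$ and $L\in\N$. An \emph{$L$-branch} of $f$ at $x$ is a
holomorphic map $g:\{y\in X:d(x,y)<1/L\}\to M$ such that
$f\circ g=\id$,
\[
|g(x)|\le L,\qquad w(g(x),x)\ge 1/L,
\]
and
\[
d(x,y)/L\le d(g(x),g(y))\le L\,d(x,y)
\]
for all $y$ in the domain of $g$.
\end{definition}

Note that an $L$-branch restricts to an $L'$-branch for every
$L'\ge L$.

\begin{lemma}\label{le-finite}
Let $k\in\N$, $R>0$ and $A_k=\{x\in X:k-\frac12<|x|<k+\frac12\}$.

Then there are a non-empty finite set $E\subset A_k$ and $L\in\N$ with
the following property. If $f:M\to X$ is holomorphic and
\begin{equation}\label{eq-step}
m_f(r)=k,\qquad m_f(r+2^{-k})\le k+1,\qquad q_f(r)\ge 1/k
\end{equation}
for some $r\in[0,R]$, then $f$ has an $L$-branch at a point of $E$.
\end{lemma}
\begin{proof}
The open set $A_k$ is non-empty, since $X$ is connected and not
compact. Let $x_1,x_2,\ldots$ be dense in it. Suppose that for every
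$\nu\in\N$ the choice $E=\{x_1,\ldots,x_\nu\}$, $L=\nu$ admits a
counterexample $(f_\nu,r_\nu)$. We may assume that $r_\nu\to r$. For
large $\nu$ we have $|f_\nu|\le k+1$ on the ball
$U=\{|z|<r+2^{-k-1}\}$. By lemma~\ref{le-montel} we may assume that
$f_\nu\to f:U\to X$ locally uniformly, and hence with derivatives.

Take accumulation points of points where the maxima $m_{f_\nu}(r_\nu)$
and $q_{f_\nu}(r_\nu)$ are attained. They lie in $U$ and show that
$f^{-1}(A_k)\ne\emptyset$ and that $w(z,f(z))|Jf(z)|\not\equiv0$. The
zero set $Z$ of this last function is analytic: it consists of the
critical points of $f$ and, if $w=d$, its fixed points. So $Z$ is
nowhere dense in $U$. Thus $f^{-1}(A_k)\setminus Z$ is a non-empty
open set on which $f$ is locally biholomorphic. It therefore contains
a point $z$ with $f(z)=x_i$ for some $i$.

Choose coordinates centred at $z$ and $x_i$ in which $f$ is the
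identity. For large $\nu$ we have $\|Df_\nu-I\|\le\frac12$ on a fixed
closed coordinate ball about $0$, say of radius $2\epsilon$. On this
ball $f_\nu$ is $2$-bi-Lipschitz, and by the contraction principle its
image contains the ball of radius $\epsilon$ about $f_\nu(0)$. Since
$f_\nu(0)\to0$, the inverses $g_\nu$ are, for large $\nu$, defined and
uniformly bi-Lipschitz on a fixed neighbourhood of $x_i$. This holds
in the coordinates and hence for $d$. Moreover $g_\nu(x_i)\to z$ and
$w(z,x_i)>0$. So for large $\nu\ge i$ the map $g_\nu$ gives a
$\nu$-branch of $f_\nu$ at $x_i$, a contradiction.
\end{proof}

\begin{lemma}\label{le-borel}
Let $m:[0,\infty)\to\R$ be continuous and $m(s)=j\in\N$.

Then there are an integer $k\ge j$ and $r\in[s,s+1]$ with $m(r)=k$ and
$m(r+2^{-k})\le k+1$.
\end{lemma}
\begin{proof}
Otherwise, starting from $r_j=s$, the intermediate value theorem gives
successively $r_{k+1}\in[r_k,r_k+2^{-k}]$ with $m(r_{k+1})=k+1$ for
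$k=j,j+1,\ldots$ The process stays in $[s,s+1]$, because
$\sum_{k\ge j}2^{-k}\le1$. But $m$ is bounded on this interval.
\end{proof}

\begin{proposition}\label{prop}
Let $1\le R_1\le R_2\le\ldots$ be real numbers.

Then there are an infinite discrete set $E\subset X$ and a function
$L:E\to\N$ with the following property. If $f:M\to X$ is holomorphic,
$j\in\N$ and
\begin{equation}\label{eq-main}
q_f(t)\ge 1/j,\qquad m_f(t)\le j\le m_f(R_j)
\end{equation}
for some $t\in[0,1]$, then $f$ has an $L(x)$-branch at some $x\in E$
with $|x|>j-1$. In particular $x\in f(M)$.
\end{proposition}
\begin{proof}
For each $k$, lemma~\ref{le-finite} with $R=R_k+1$ gives a finite set
$E_k\subset A_k$ and a number, which we take as the value of $L$ on
$E_k$. The sets $A_k$ are disjoint and locally finite, so
$E=\bigcup_kE_k$ is infinite and discrete.

If \eqref{eq-main} holds, then $m_f(s)=j$ for some $s\in[t,R_j]$. Take
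$k$ and $r$ from lemma~\ref{le-borel}, applied to $m_f$. Then
$r\le R_k+1$ and $q_f(r)\ge q_f(t)\ge1/k$. Hence \eqref{eq-step}
holds, and $f$ has the required branch at a point of $E_k$.
\end{proof}

\section{Rigid sets}
\begin{theorem}\label{th-rigid}
Every discrete set $D_0\subset X$ is contained in an infinite discrete
set $D$ with the following property. If $\phi$ is an automorphism of
$X$ and the symmetric difference of $\phi(D)$ and $D$ is finite, then
$\phi=\id_X$.
\end{theorem}
\begin{proof}
Apply prop.~\ref{prop} with $M=X$, $w=d$ and $R_j=j$. Enumerate
$E\cup D_0$ without repetition as $x_1,x_2,\ldots$ and choose natural
numbers $L_1\le L_2\le\ldots$ with $L_i\ge L(x_i)$ whenever
$x_i\in E$. Take pairwise disjoint closed balls $B_i$ centred at $x_i$
with radii in $(0,1)$. They form a locally finite family of compact
sets. Hence there are $\eta_i>0$ such that $d(u,v)\ge\eta_i$ whenever
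$u$ and $v$ lie in different balls and $|u|\le L_i$.

Put $\delta_0=1$ and choose successively $y_i\in B_i\setminus\{x_i\}$
so that $\delta_i=d(x_i,y_i)$ satisfies
\begin{equation}\label{eq-delta}
L_i\delta_i<\min(\delta_{i-1},\eta_i).
\end{equation}
In particular the $\delta_i$ decrease and $\delta_i<1/L_i$. Let
$P_i=\{x_i,y_i\}$. The set $D=\bigcup_iP_i$ is discrete.

\emph{We claim that $g(P_i)\not\subset D$ for every $L_i$-branch $g$
at $x_i$.} Suppose that $u=g(x_i)$ and $v=g(y_i)$ both lie in $D$.
Since $|u|\le L_i$ and $0<d(u,v)\le L_i\delta_i<\eta_i$, we have
$\{u,v\}=P_l$ for some $l$. By \eqref{eq-delta},
\[
\delta_{i+1}<\delta_i/L_i\le d(u,v)=\delta_l\le L_i\delta_i
<\delta_{i-1},
\]
so $l=i$. But then $w(g(x_i),x_i)=d(u,x_i)\le\delta_i<1/L_i$, contrary
to the definition of a branch. This proves the claim.

Now let $\phi\ne\id_X$ be an automorphism. By the identity theorem
$q_f(1)>0$ for both $f=\phi$ and $f=\phi^{-1}$. So for all large $j$
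both maps satisfy $q_f(1)\ge1/j$ and $m_f(1)\le j$. At least one of
them also satisfies $m_f(j)\ge j$. Indeed, choose $y$ with $|y|=j$,
and take $f=\phi^{-1}$ if $|\phi^{-1}(y)|\ge j$, and $f=\phi$
otherwise.

By prop.~\ref{prop} this map $f$ has an $L_i$-branch at some $x_i$
with $|x_i|>j-1$. The branch is a restriction of $f^{-1}$, so
$f^{-1}(P_i)\not\subset D$ by the claim. As $j$ is arbitrarily large,
$\phi$ or $\phi^{-1}$ maps infinitely many points of $D$ to
$X\setminus D$. Thus $\phi(D)\setminus D$ or $D\setminus\phi(D)$ is
infinite.
\end{proof}

\section{Inequivalent discrete subsets}\label{sect-inequiv}
\begin{theorem}\label{th-inequiv}
Let $D$ be as in theorem~\ref{th-rigid}.

Then the uncountably many sets $D\cup\{p\}$, $p\in X\setminus D$, are
pairwise inequivalent, and none of them is preserved by a non-trivial
automorphism.
\end{theorem}
\begin{proof}
If $\phi(D\cup\{p\})=D\cup\{p'\}$, then $\phi=\id_X$ by
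theorem~\ref{th-rigid}, and so $p=p'$.
\end{proof}

\begin{remark}
Theorem~\ref{th-all} for a manifold with several components
$X_1,X_2,\ldots$ follows from the connected case. For (2) and (4) take
the union of the sets obtained in the components. For (1) let
$D_a\subset X_a$ be as in theorem~\ref{th-rigid}, and choose
$p_a\in X_a\setminus D_a$ successively so that the pairs
$(X_a,D_a\cup\{p_a\})$ are mutually non-isomorphic. This is possible
because, by theorem~\ref{th-inequiv}, each earlier pair excludes at
most one point. Only the identity preserves
$\bigcup_a(D_a\cup\{p_a\})$. For (3) let $p_1$ vary. For the same
reason each equivalence class occurs for at most countably many $p_1$.
\end{remark}

\section{Unavoidable sets}
We recall a classical Liouville property together with its proof.

\begin{lemma}\label{le-liouville}
An irreducible affine variety $V$ of dimension $n$ contains a smooth,
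connected, dense open subset $M$ on which every bounded
plurisubharmonic function is constant.
\end{lemma}
\begin{proof}
Noether normalization gives a finite surjective morphism
$\pi:V\to\C^n$. It is an unramified covering over the complement of
some algebraic hypersurface $H$. Since $V$ is irreducible,
$M=V\setminus\pi^{-1}(H)$ is connected and dense. If $u$ is bounded
and plurisubharmonic on $M$, then
$\zeta\mapsto\max_{\pi(z)=\zeta}u(z)$ is bounded and plurisubharmonic
on $\C^n\setminus H$. It extends as such to $\C^n$ and is therefore
constant. Hence $u$ attains its supremum, and the maximum principle
applies.
\end{proof}

\begin{theorem}\label{th-unavoid}
Let $V$ be an irreducible affine variety of dimension $n$.

Then some discrete set $D\subset X$ meets the image of every
non-degenerate holomorphic map $F:V\to X$.
\end{theorem}
\begin{proof}
Take $M$ from lemma~\ref{le-liouville} and $w\equiv1$. We claim that
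for each $j\in\N$ there is $R_j\ge1$ such that all holomorphic maps
$f:M\to X$ satisfy
\[
q_f(1)\ge1/j\quad\Longrightarrow\quad m_f(R_j)\ge j.
\]
Otherwise there are maps $f_\nu$ with $q_{f_\nu}(1)\ge1/j$ and
$m_{f_\nu}(\nu)<j$. By lemma~\ref{le-montel} and a diagonal argument,
a subsequence converges to a holomorphic map $f:M\to X$ with
$|f|\le j$ and $q_f(1)\ge1/j$. Then $\rho\circ f$ is bounded, hence
constant. Since $f$ is non-degenerate, a level set of $\rho$ has
interior points. This contradiction proves the claim.

We may take the $R_j$ increasing. Let $D$ be the set $E$ given by
prop.~\ref{prop}. If $F$ is non-degenerate, so is $f=F|_M$, and
$q_f(1)>0$ by the identity theorem. Therefore \eqref{eq-main} holds
with $t=1$ for all large $j$, and $f(M)$ meets $D$.
\end{proof}

\section{Discrete sets with measure hyperbolic complements}
Let $M=\B_n$ be the unit ball with base point $0$ and with the Bergman
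metric, scaled to be euclidean at $0$. Let $\omega$ be the volume form
of the metric on $X$. Up to a normalizing constant, the
Kobayashi--Eisenman pseudovolume of an open set $Y\subset X$ is
\[
\mu_Y(p)=\inf\left\{|Jf(0)|^{-2}\;:\;f:\B_n\to Y
\text{ holomorphic},\ f(0)=p\right\}\,\omega(p).
\]

\begin{theorem}\label{th-mh}
There are a discrete set $D\subset X$ and constants $c_j>0$ such that
$\mu_{X\setminus D}(p)\ge c_j\,\omega(p)$ for all $j\in\N$ and all
$p\in X\setminus D$ with $|p|\le j$. In particular, $X\setminus D$ is
measure hyperbolic.
\end{theorem}
\begin{proof}
Let $D$ be the set $E$ of prop.~\ref{prop} for $M=\B_n$, $w\equiv1$
and $R_j=1$. Fix $j$ and consider the holomorphic maps
$f:\B_n\to X\setminus D$ with $|f(0)|\le j$ and $|Jf(0)|\ge1$. They
omit $D$, so \eqref{eq-main} fails for $t=0$. This forces $m_f(1)<j$.
Thus they all map a fixed neighbourhood of $0$ into a fixed compact
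subset of $X$. By lemma~\ref{le-montel} the numbers $|Jf(0)|$ are
bounded by some $C_j\ge1$, and we may take $c_j=C_j^{-2}$.
\end{proof}

\begin{remark}
The conclusions of theorems~\ref{th-unavoid} and~\ref{th-mh} persist
when the discrete set is enlarged. Let $D_0$ be the union of these two
sets and apply theorem~\ref{th-rigid}. Then each of the inequivalent
sets of theorem~\ref{th-inequiv} has properties (1), (2) and (4) of
theorem~\ref{th-all} simultaneously.
\end{remark}

\end{document}
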